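\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\G{\Gamma}
\def\OO{\mathcal{O}}\def\BB{\mathcal{B}}\def\FF{\mathfrak{F}}
\def\fa{\mathfrak{a}}\def\fd{\mathfrak{d}}\def\ff{\mathfrak{f}}
\def\fm{\mathfrak{m}}\def\fn{\mathfrak{n}}\def\fp{\mathfrak{p}}
\def\e{\varepsilon}\def\efin{\varepsilon_{\mathrm{fin}}}
\def\pl{\mathrm{pl}}\def\new{\mathrm{new}}
\def\tr{\operatorname{Tr}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\sm#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

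\title[Distribution of root numbers]{On the distribution of root numbers\\ of cusp forms on $\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a natural family of cusp forms which are not self-dual, the root numbers are expected to be uniformly distributed on the unit circle. For Dirichlet characters this is the theorem of Deligne and Katz on Gauss sums. We prove it for the family of all cuspidal automorphic representations of $\GL(2)$ over any number field, ordered by analytic conductor. For holomorphic newforms we obtain explicit bounds, uniform in the weight, which show that equidistribution usually takes place already for a single level and Nebentypus. As applications, we determine the distribution of the argument of the leading central Taylor coefficient modulo $\pi/2$, and we find cancellation in traces of Hecke operators whose index is any power of the level.
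\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $f=\sum\lambda_f(n)n^{(k-1)/2}e^{2\pi inz}$ be a newform of weight $k\ge2$, level $N$ and character~$\chi$. Its completed $L$-function satisfies
\[ \Lambda(s,f)=\e(f)\,\Lambda(1-s,\overline f), \]
where the root number $\e(f)$ has absolute value 1. In this paper we prove that these numbers are uniformly distributed on the unit circle as $f$ varies. For example, let $B_k(N)$ be the set of newforms of weight $k$ for $\G_1(N)$, and let $I$ be an arc of normalized length $|I|$. Then for large $X$ we have
\begin{equation}\label{0}
\frac{\sum_{N\le X}\#\{f\in B_k(N):\e(f)\in I\}}{\sum_{N\le X}\#B_k(N)}
=|I|+O\big((\log X)^{-1/5}\big),
\end{equation}
with an absolute implied constant. Our main theorem gives the same limit for Sarnak's \emph{universal family} for $\GL(2)$ over an arbitrary number field. This family consists of all cusp forms, holomorphic or not, ordered by analytic conductor; its size was determined by Brumley and Mili\'cevi\'c~\cite{BM}.

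Uniform distribution is the prediction of the random matrix model. A family which is not self-dual should have unitary symmetry type~\cite{SST}, and the root number then corresponds, up to sign, to the determinant of a random unitary matrix. The prediction also enters the moment conjectures of~\cite{CFKRS}, where powers of the root number are replaced by their averages over the family.

For Dirichlet characters of prime modulus the root numbers are normalized Gauss sums. Their moments are hyper-Kloosterman sums, and equidistribution follows from Deligne's bound, as shown by Katz~\cite{K}. The same argument covers the twists of a fixed cusp form by such characters~\cite{B+}. For self-dual forms the root number is a sign, so only its first moment matters. This moment is essentially the trace of an involution, and it has been studied by Iwaniec, Luo and Sarnak~\cite{ILS}, by Martin~\cite{M1,M2}, and for (conjugate) self-dual forms on $\GL(n)$ by Dalal and Gerbelli-Gauthier~\cite{DG}. To our knowledge the problem was open both for $\G_1(N)$ and for the universal family, even over $\Q$.

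The difficulty is that all moments are now needed. If $\chi$ is primitive, then $\e(f)$ is a constant times $\overline{\lambda_f(N)}$, so the $m$-th moment amounts to the trace of $T_{N^m}$ on $S_k(N,\chi)$. The trace formula expresses it through about $N^{m/2}$ class numbers, each contributing roughly as much as one eigenvalue, while for fixed $k$ there are only about $N$ eigenvalues. The usual ways of averaging over $\chi$ and $N$ save a fixed power of $N$, and so reach only finitely many~$m$.

We never evaluate these moments. To explain the argument, let $N$ be square-free and $\chi$ real and primitive, so that $|\lambda_f(q)|=1$ for each prime $q|N$. The twists introduced by Atkin and Li~\cite{AL} permute the newforms. Up to signs, they conjugate any chosen set of the numbers $\lambda_f(q)$ and fix the others. Hence the monomials $\prod_{q|N}\lambda_f(q)^{\pm m}$ have averages of the same absolute value, for all choices of signs. Vary the signs only at the $r$ smallest primes dividing $N$. The large primes then cancel in the inner product of two such monomials, which becomes the trace of a Hecke operator of \emph{small} index. The trace formula shows that the $2^r$ monomials are almost orthogonal, and Bessel's inequality bounds their common average by about $2^{-r/2}$. The general idea of gaining a constant factor from each prime dividing a composite modulus goes back to Hooley's work on roots of congruences~\cite{H}.

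The index of the Hecke operators which arise is composed of primes dividing the level. Over $\Q$ we use the version of the Eichler--Selberg formula given by Popa~\cite{P}, equivalent to an earlier one of Cohen and Oesterl\'e, which allows any index. Over a number field its place is taken by the limit multiplicity theorem of Finis and Lapid~\cite{FL}.

The argument requires the level to have many prime factors, as almost all levels do. It says nothing about the subfamily of prime levels. It is also specific to $\GL(2)$, since in higher rank the analogous twists raise the conductor.

We give two applications. The first is that the argument of the leading Taylor coefficient of $\Lambda(s,\pi)$ at the center is uniformly distributed modulo $\pi/2$. The second is that for real primitive $\chi$ and every fixed $m\ge1$ we have
\[ \tr(T_{N^m},S_k(N,\chi))=o\big(N^{m(k-1)/2}\dim S_k(N,\chi)\big) \]
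as the number of primes dividing $N$ tends to infinity, although every eigenvalue has absolute value $N^{m(k-1)/2}$.

The results are stated in Section~\ref{sec2}: Theorems~\ref{T1} and~\ref{T2} concern a general number field, Theorems~\ref{T3} and~\ref{T4} contain the explicit bounds, and the applications are in~\S\ref{s2.3}. The general theorems are proved in Section~\ref{sec3}. The explicit ones are proved in Section~\ref{sec4}, which uses only the two elementary lemmas of~\S\ref{s3.1} from the general case.

\section{Statement of results}\label{sec2}

Let $F$ be a number field with ring of integers $\OO$ and adele ring $\A$, and let $G=\GL_2$. We write $|\fn|$ for the norm of an ideal $\fn\subset\OO$. For a finite place $v$ we let $\fp_v$ be the corresponding prime, $q_v=|\fp_v|$, and we fix a uniformizer $\varpi_v$. Let $A\subset F_\infty^\times$ be the diagonally embedded group of positive reals, viewed also as a group of scalar matrices.

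The universal family $\FF$ is the set of unitary cuspidal automorphic representations of $G(\A)$ which are trivial on $A$. For $\pi\in\FF$, let $\ff(\pi)$ be the conductor and $\e(\pi)=\e(\frac12,\pi)$ the root number. With $c(\pi_\infty)\ge1$ the archimedean conductor of Iwaniec and Sarnak, normalized as in~\cite{BM}, we set
\[ \FF(X)=\{\pi\in\FF\;:\;|\ff(\pi)|\,c(\pi_\infty)\le X\}. \]

\subsection{Root numbers in the universal family}
Let $T$ be a finite set of places containing the archimedean ones, and let $\Pi_T$ be the tempered dual of $G(F_T)/A$. A function in $C_c(\Pi_T)$ is always extended by zero to the non-tempered representations.

\begin{thm}\label{T1}
For every number field $F$ and every arc $I$ of the unit circle we have
\[ \lim_{X\to\infty}\frac{\#\{\pi\in\FF(X):\e(\pi)\in I\}}{\#\FF(X)}=|I|. \]
Moreover, for every $T$, every $\phi\in C_c(\Pi_T)$ and every integer $m\ne0$ we have
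\[ \lim_{X\to\infty}\frac1{\#\FF(X)}\sum_{\pi\in\FF(X)}\phi(\pi_T)\,\e(\pi)^m=0. \]
\end{thm}

The second statement expresses that the root number is asymptotically independent of any fixed set of local components. Theorem~\ref{T1} is deduced from the following bound for a single conductor.

\begin{thm}\label{T2}
For each $h\in C_c(\Pi_T)$ there is a constant $C_h$ with the following property. If $m\ne0$ and $P$ is a finite set of places disjoint from $T$, then
\[ \limsup_{|\fn|\to\infty}\ \frac1{|\fn|^2}\,
\Big|\sum_{\pi\in\FF,\ \ff(\pi)=\fn}h(\pi_T)\,\e(\pi)^m\Big|\le C_h\Big(\frac34\Big)^{\#P}, \]
where $\fn$ runs over the ideals divisible exactly once by $\fp_v$ for every $v\in P$.
\end{thm}

\subsection{Explicit bounds for \texorpdfstring{$\G_1(N)$}{Gamma1(N)}}
Now take $F=\Q$ and $k\ge2$. Let $B_k(N,\chi)$ be the set of normalized newforms in $S_k(N,\chi)$, so that $B_k(N)$ is the union of these sets over the characters $\chi$ modulo $N$, and put
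\[ W_m(\chi)=\sum_{f\in B_k(N,\chi)}\e(f)^m. \]
We write $Q\|N$ if $Q|N$ and $(Q,N/Q)=1$. In this case $\chi=\chi_Q\chi_{N/Q}$, with factors of modulus $Q$ and $N/Q$, and we define the partial conjugate
\[ \chi^{(Q)}=\overline{\chi}_Q\,\chi_{N/Q}. \]
Let $\tau(N)$ and $\omega(N)$ be the number of divisors and of prime divisors of $N$, and let $\psi(N)=N\prod_{p|N}(1+1/p)$. In all results on holomorphic forms the implied constants are absolute.

\begin{thm}\label{T3}
Let $k\ge2$ and $m\ge1$, let $\chi$ be a character modulo $N$, and let $D=\#B_k(N,\chi)$. If $R\|N$ and $\chi_R$ is primitive, then
\[ \sum_{Q\|R}\big|W_m(\chi^{(Q)})\big|^2\le D^2+O\big(D\,R^{5m}\,\tau(N)^3\big). \]
\end{thm}

The sum has $2^{\omega(R)}$ terms, and $D^2$ is the trivial bound for each of them. To measure the resulting equidistribution, let
\[ \Delta_k(N)=\frac1{\#B_k(N)}\sum_{\chi\bmod N}\ \sup_I
\Big|\#\{f\in B_k(N,\chi):\e(f)\in I\}-|I|\cdot\#B_k(N,\chi)\Big|, \]
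with $\Delta_k(N)=0$ if $B_k(N)$ is empty. This is the average of the discrepancies of the individual newspaces, each weighted by its dimension. Clearly $\Delta_k(N)\le1$.

\begin{thm}\label{T4}
\emph{(a)} For all $k\ge2$ and all $N$ with $\omega(N)\ge2$ we have
\[ \Delta_k(N)\ll\frac{\log\omega(N)}{\omega(N)}. \]

\emph{(b)} For $X\ge2$ we have
\[ \frac1X\sum_{N\le X}\ \sup_{k\ge2}\Delta_k(N)\ll(\log X)^{-1/5}. \]
\end{thm}

Since $\#B_k(N)\asymp kN^2$ for large $N$ by~\eqref{dim} below, part (b) implies~\eqref{0}. It says more, because no cancellation between different levels or characters is used.

\subsection{Applications}\label{s2.3}
Let $\Lambda^*(\pi)$ be the first nonzero Taylor coefficient at $s=\frac12$ of the completed $L$-function of $\pi\in\FF$.

\begin{cor}\label{C1}
As $X\to\infty$, the arguments of the numbers $\Lambda^*(\pi)$ for $\pi\in\FF(X)$ become uniformly distributed modulo a right angle.
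\end{cor}
\begin{proof}
The functional equation reads $\Lambda(\frac12+s,\pi)=\e(\pi)\overline{\Lambda(\frac12-\overline s,\pi)}$. It gives $\Lambda^*(\pi)=\pm\e(\pi)\overline{\Lambda^*(\pi)}$, so $(\Lambda^*(\pi)/|\Lambda^*(\pi)|)^4=\e(\pi)^2$, and Theorem~\ref{T1} applies.
\end{proof}

A real character equals all of its partial conjugates, so for such a character Theorem~\ref{T3} needs no averaging. We deduce the following in~\S\ref{s4.4}.

\begin{cor}\label{C2}
Let $\chi$ be a real primitive character modulo $N$, and let $k\ge2$ with $\chi(-1)=(-1)^k$. For all $m\ge1$ we have
\[ \tr(T_{N^m},S_k(N,\chi))\ll 2^{-\omega(N)/(12m)}\;k\,\psi(N)\,N^{m(k-1)/2}. \]
Along any sequence of such triples $(k,N,\chi)$ with $\omega(N)\to\infty$, both the numbers $\e(f)$ and the numbers $\lambda_f(N)$, for $f\in B_k(N,\chi)$, become uniformly distributed on the unit circle.
\end{cor}

\section{Root numbers over a general number field}\label{sec3}

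In \S\ref{s3.1} we compute the effect on the root number of a twist which preserves the conductor. In \S\ref{s3.2} we collect what we need on the distribution of local components. These are combined in \S\ref{s3.3} to prove Theorem~\ref{T2}, and we sum over conductors in~\S\ref{s3.4}.

\subsection{Twists which preserve the conductor}\label{s3.1}
Fix the standard additive character of $F\backslash\A$, and let $\e_v$ denote the local epsilon factor at $s=\frac12$. We write $\e(\pi)=\e_\infty(\pi_\infty)\efin(\pi)$, where $\e_\infty$ is locally constant on the tempered dual. Let $v$ be finite, let $d_v$ be the exponent of the different at $v$, and let $a(\sigma)$ be the conductor exponent of a representation $\sigma$ of $\GL_n(F_v)$, $n\le2$. For $\xi$ an unramified character we have (see~\cite[\S3]{T})
\begin{equation}\label{eps}
\e_v(\sigma\otimes\xi)=\xi(\varpi_v)^{a(\sigma)+nd_v}\e_v(\sigma),\qquad \e_v(\xi)=\xi(\varpi_v)^{d_v}.
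\end{equation}
The principal series $\xi_1\boxplus\xi_2$ has conductor exponent $a(\xi_1)+a(\xi_2)$ and epsilon factor $\e_v(\xi_1)\e_v(\xi_2)$. We are interested in local components of the form
\begin{equation}\label{ps}
\pi_v=\xi_{1,v}\boxplus\xi_{2,v},\qquad \xi_{1,v}\text{ unramified},\quad \xi_{2,v}\text{ ramified}.
\end{equation}
If such a $\pi_v$ is unitary then so are the two characters, since the complementary series require an unramified quotient $\xi_{1,v}/\xi_{2,v}$. We put
\[ z_v(\pi)=\xi_{1,v}(\varpi_v)/\xi_{2,v}(\varpi_v). \]
The next lemma is an adelic form of the twisting relations of~\cite{AL}.

\begin{lemma}\label{Ltw}
Let $\pi\in\FF$ have conductor $\fn$, and let $Q$ be a set of finite places at which \eqref{ps} holds. Let $\eta$ be a unitary character of $F^\times A\backslash\A^\times$ which is unramified at the finite places outside $Q$, and such that $\eta_v\xi_{2,v}$ is unramified for $v\in Q$. Then $\pi\otimes\eta$ has conductor $\fn$, and
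\[ \efin(\pi\otimes\eta)=\kappa(\fn,\eta)\,\efin(\pi)\prod_{v\in Q}z_v(\pi)^{a(\pi_v)}, \]
where $\kappa(\fn,\eta)$ has absolute value $1$ and depends only on $\fn$ and $\eta$.
\end{lemma}
\begin{proof}
At a finite place $v\notin Q$ the conductor is unchanged. By~\eqref{eps} the local factor is multiplied by $\eta_v(\varpi_v)^{a(\pi_v)+2d_v}$, which depends only on $\fn$ and $\eta$.

Let $v\in Q$, drop it from the notation, and put $a=a(\pi_v)=a(\xi_2)=a(\eta)$. The twist is $\xi_2\eta\boxplus\xi_1\eta$, which is again of the form~\eqref{ps} with exponent $a$. By~\eqref{eps},
\begin{align*}
\e(\xi_1)\e(\xi_2)&=\xi_1(\varpi)^{d}\,(\xi_2\eta)(\varpi)^{a+d}\,\e(\eta^{-1}),\\
\e(\xi_1\eta)\e(\xi_2\eta)&=\xi_1(\varpi)^{a+d}\,(\xi_2\eta)(\varpi)^{d}\,\e(\eta).
\end{align*}
The second line divided by the first is $z_v(\pi)^a\,\eta(\varpi)^{-a}\e(\eta)/\e(\eta^{-1})$.
\end{proof}

We use Bessel's inequality in the following form, familiar from the large sieve~\cite{Bo}.

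\begin{lemma}\label{Lbe}
For vectors $u,\Phi_1,\dots,\Phi_s$ in a Hermitian space we have
\[ \sum_i|\langle\Phi_i,u\rangle|^2\le\|u\|^2\,\max_i\sum_j|\langle\Phi_i,\Phi_j\rangle|. \]
\end{lemma}
\begin{proof}
The squared norm of the map $u\mapsto(\langle u,\Phi_i\rangle)_i$ is the largest eigenvalue of the Gram matrix of the $\Phi_i$. This is at most the largest absolute row sum.
\end{proof}

\subsection{Plancherel measure and newforms}\label{s3.2}
We give $G(\OO_v)$ volume 1 for each finite $v$, and we normalize the Haar measure on $G(F_\infty)/A$ so that $G(F)A\backslash G(\A)$ has volume 1. Let $\pl_v$ and $\pl_\infty$ be the corresponding Plancherel measures on the tempered duals $\Pi_v$ and $\Pi_\infty$. If $S$ is a finite set of places containing the archimedean ones, the Plancherel measure $\pl_S$ on $\Pi_S=\Pi_\infty\times\prod_{v\in S,\,v\nmid\infty}\Pi_v$ is their product.

Let $K_1(\fm)\subset G(\widehat\OO)$ be the group of matrices with bottom row congruent to $(0,1)$ modulo $\fm$. Its index is $J(\fm)=|\fm|^2\prod_{\fp|\fm}(1-|\fp|^{-2})$. By Casselman~\cite{C}, in a generic representation of conductor $\ff$ the space of $K_1(\fm)$-fixed vectors has dimension $\tau(\fm/\ff)$ if $\ff|\fm$, and is zero otherwise. The Dirichlet inverse of the divisor function $\tau$ is $\beta=\mu*\mu$, and we set $\nu=\beta*J$. For a prime $\fp$ of norm $q$ we have
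\[ \nu(\fp)=q^2-3,\qquad \nu(\fp^2)=q^4-3q^2+3,\qquad \nu(\fp^a)=q^{2a}(1-q^{-2})^3\quad(a\ge3), \]
so $|\fn|^2\ll\nu(\fn)\le|\fn|^2$. Tempered representations of $G(F_v)$ are generic. The Plancherel formula for the idempotents of the groups $K_1(\fp_v^a)$ therefore shows that the representations of conductor $\fp_v^a$ have $\pl_v$-measure $\nu(\fp_v^a)$.

The unitary generic representations of conductor $\fp_v$ are tempered. They form finitely many compact open subsets $\Pi_v(\theta)$ of $\Pi_v$, indexed by the characters $\theta$ of $(\OO_v/\fp_v)^\times$. Here $\Pi_v(1)$ consists of the unramified unitary twists of the Steinberg representation. For $\theta\ne1$, the set $\Pi_v(\theta)$ consists of the unitary representations~\eqref{ps} with $\xi_{2,v}|_{\OO_v^\times}=\theta$; it is a torus with coordinates $\xi_{1,v}(\varpi_v)$ and $\xi_{2,v}(\varpi_v)$.

\begin{lemma}\label{Lpl}
For $\theta\ne1$, the restriction of $\pl_v$ to the torus $\Pi_v(\theta)$ is the Haar measure of mass $q_v+1$. The set $\Pi_v(1)$ has measure $q_v-1$.
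\end{lemma}
\begin{proof}
This is well known, and we recall the argument, dropping $v$ from the notation. Let $e$ be the idempotent attached to the character $\sm abcd\mapsto\theta(d)$ of the Iwahori subgroup $K_0$, so that $e(1)=q+1$. It has rank one on the representations in $\Pi_v(\theta)$, and it kills all other tempered representations. This gives the mass.

On the image of $e$, the operator $U=e\sm\varpi001e$ acts by $q^{-1/2}\xi_1(\varpi)$, and the scalar matrix $\varpi$ acts by $\xi_1\xi_2(\varpi)$. For $j\ge0$ and $l\in\Z$, the translate of $U^j$ by the scalar matrix $\varpi^l$ is supported on $\varpi^lK_0\sm{\varpi^j}001K_0$. This set contains the identity only if $j=l=0$. By the Plancherel formula, $\xi_1(\varpi)^j\,\xi_1\xi_2(\varpi)^l$ has integral zero unless $j=l=0$. These functions and their conjugates are all the characters of the torus, so the measure is a Haar measure. Finally, $\nu(\fp)-(q-2)(q+1)=q-1$.
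\end{proof}

We need two global results. The first is the limit multiplicity theorem.

\begin{theorem}[Finis--Lapid]\label{TFL}
Let $h\in C_c(\Pi_S)$. As $|\fm|\to\infty$ with $\fm$ prime to $S$, we have
\[ \frac1{J(\fm)}\sum_{\pi\in\FF}h(\pi_S)\dim(\pi^S)^{K_1(\fm)}\longrightarrow\pl_S(h). \]
\end{theorem}

This is \cite[Theorem 1.4]{FL} for $\GL_2$ and the groups $K_1(\fm)$, taken at the places outside $S$; see also~\cite{Ta} for a complete proof of Sauvageot's density principle, on which it relies. The family is non-degenerate in the sense of~\cite{FL} because the intersection of $K_1(\fm)$ with $\SL_2$ determines $\fm$. The limit is the full Plancherel measure because a given scalar $\ne1$ in $F^\times$ lies in only finitely many $K_1(\fm)$. Cuspidal representations occur with multiplicity one. The residual ones are one-dimensional, hence not tempered, and do not contribute.

Let $\ff^S(\pi)$ be the part of $\ff(\pi)$ prime to $S$.

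\begin{lemma}\label{Lnew}
Let $h\in C_c(\Pi_S)$. As $|\fm|\to\infty$ with $\fm$ prime to $S$, we have
\[ \sum_{\pi\in\FF,\ \ff^S(\pi)=\fm}h(\pi_S)=\nu(\fm)\,\pl_S(h)+o(|\fm|^2). \]
\end{lemma}
\begin{proof}
Call the left side $b(\fm)$. By Theorem~\ref{TFL} and Casselman's formula, $(\tau*b)(\fm)=J(\fm)\pl_S(h)+|\fm|^2r(\fm)$, where $r$ is bounded and tends to 0. Convolving with $\beta$ gives
\[ |\fm|^{-2}\,\big|b(\fm)-\nu(\fm)\pl_S(h)\big|\le\sum_{\fd|\fm}\frac{|\beta(\fd)|}{|\fd|^2}\,|r(\fm/\fd)|. \]
The right side tends to 0 by dominated convergence.
\end{proof}

The second result is the Weyl--Schanuel law for $\GL(2)$. It compares $\#\FF(X)$ with the Plancherel measure of the set of representations of $G(\A)/A$ of analytic conductor at most $X$, which in our notation is
\[ V(X)=\int_{\Pi_\infty}\ \sum_{|\fn|\le X/c(\sigma)}\nu(\fn)\ d\pl_\infty(\sigma). \]

\begin{theorem}[{Brumley--Mili\'cevi\'c \cite[Theorem 1.1, \S1.4 and \S6]{BM}}]\label{TBM}
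The function $c(\sigma)^{-3}$ is $\pl_\infty$-integrable, and there is $C_F>0$ such that
$\#\FF(X)\sim V(X)\sim C_FX^3$ as $X\to\infty$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T2}}\label{s3.3}
We may assume $|h|\le1$.

\subsubsection{The twisting characters}
The unit group $\OO^\times$ is a discrete subgroup of $F_\infty^\times/A$. Restriction of unitary characters to it is therefore an open surjection onto a compact group. Hence there is a compact set $Y$ of characters of $F_\infty^\times/A$ whose restrictions give all the unitary characters of $\OO^\times$.

It follows that every character of $\widehat\OO^\times$ is the restriction of a unitary character $\eta$ of $F^\times A\backslash\A^\times$ with $\eta_\infty\in Y$. Indeed, choose $\eta_\infty\in Y$ so that the resulting character of $F_\infty^\times\times\widehat\OO^\times$ is trivial on $\OO^\times$. It descends to an open subgroup of finite index of $F^\times A\backslash\A^\times$, and we extend it to the whole group.

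Let $\Omega\subset\Pi_T$ be the set of all $\sigma\otimes\xi^{-1}$, where $\sigma$ is in the support of $h$, and $\xi$ is a unitary character of $F_T^\times$ with $\xi_\infty\in Y$ and with unramified finite components. This set is compact. Fix $g\in C_c(\Pi_T)$ with $g\ge0$ everywhere and $g\ge1$ on $\Omega$. We will show that one can take $C_h=\pl_T(g)$, which depends neither on $P$ nor on $m$.

\subsubsection{Decomposition according to local types}
Let $S=T\cup P$, and write $\fn=\fa\,\fm\prod_{v\in P}\fp_v$ with $\fa$ supported on $T$ and $\fm$ prime to $S$. The conductor is locally constant on $\Pi_T$, so only finitely many $\fa$ give a nonzero sum. We fix one of them and let $|\fm|\to\infty$. Let $h_1$ be the product of $h$, of $\e_\infty^m$, and of the indicator function of the representations in $\Pi_T$ of conductor $\fa$. Then $h_1\in C_c(\Pi_T)$ and $|h_1|\le|h|$.

For a tuple $\theta=(\theta_v)_{v\in P}$ of characters of the groups $(\OO_v/\fp_v)^\times$, define
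\begin{gather*}
\BB(\theta)=\{\pi\in\FF:\ \ff^S(\pi)=\fm,\ \pi_v\in\Pi_v(\theta_v)\text{ for }v\in P\},\\
\Sigma(\theta)=\sum_{\pi\in\BB(\theta)}h_1(\pi_T)\,\efin(\pi)^m.
\end{gather*}
The sum in the theorem equals $\sum_\theta\Sigma(\theta)$. Put
\[ P_\theta=\{v\in P:\theta_v\ne1\},\qquad r(\theta)=\#P_\theta,\qquad w(\theta)=\prod_{v\in P}\pl_v(\Pi_v(\theta_v)). \]
For $Q\subset P_\theta$, let $\theta^{(Q)}$ be obtained from $\theta$ by inverting the components at the places of $Q$. For fixed $Q\subset P'\subset P$, the map $\theta\mapsto\theta^{(Q)}$ permutes the tuples with $P_\theta=P'$. Therefore
\begin{equation}\label{avg}
\sum_\theta|\Sigma(\theta)|=\sum_\theta2^{-r(\theta)}\sum_{Q\subset P_\theta}|\Sigma(\theta^{(Q)})|.
\end{equation}

\subsubsection{Almost orthogonality}
Fix $\theta$. For each $Q\subset P_\theta$ choose, independently of $\fm$, a character $\eta_Q$ as above. We require that its archimedean component lie in $Y$, and that its restriction to $\OO_v^\times$ be $\theta_v^{-1}$ for $v\in Q$ and trivial for all other finite $v$. Twisting by $\eta_Q$ is a bijection $\BB(\theta)\to\BB(\theta^{(Q)})$, with inverse the twist by $\eta_Q^{-1}$.

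Define finitely supported functions on $\BB(\theta)$ by
\[ \Phi_Q(\pi)=h_1\big((\pi\otimes\eta_Q)_T\big)\prod_{v\in Q}z_v(\pi)^m,\qquad
u(\pi)=\overline{\efin(\pi)}^{\,m}\,\mathbf 1_\Omega(\pi_T). \]
If $\Phi_Q(\pi)\ne0$, then $\pi_T\in\Omega$ and $\pi$ has conductor $\fn$. So the constant in Lemma~\ref{Ltw} is the same for all such $\pi$, and in $\ell^2(\BB(\theta))$ we have
\begin{equation}\label{inner}
|\Sigma(\theta^{(Q)})|=|\langle\Phi_Q,u\rangle|.
\end{equation}

Both $|u(\pi)|^2$ and $|\Phi_Q(\pi)|^2$ are at most $g(\pi_T)$. By Lemma~\ref{Lnew},
\[ \|u\|^2,\ \|\Phi_Q\|^2\le\big(w(\theta)\,\pl_T(g)+o(1)\big)|\fm|^2. \]
For $Q\ne Q'$, the product $\Phi_Q\overline{\Phi_{Q'}}$ is the value at $\pi_S$ of a function in $C_c(\Pi_S)$ which does not depend on $\fm$. That function is a product of a function on $\Pi_T$ and of functions on the $\Pi_v$, $v\in P$. If $v$ lies in exactly one of $Q$ and $Q'$, the factor at $v$ is the nontrivial character $z_v^{\pm m}$ of the torus $\Pi_v(\theta_v)$, extended by zero. Its integral vanishes by Lemma~\ref{Lpl}, so Lemma~\ref{Lnew} gives $\langle\Phi_Q,\Phi_{Q'}\rangle=o(|\fm|^2)$.

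From Lemma~\ref{Lbe} and~\eqref{inner} we now obtain
\[ \sum_{Q\subset P_\theta}|\Sigma(\theta^{(Q)})|^2\le\big(w(\theta)\,\pl_T(g)+o(1)\big)^2|\fm|^4. \]
There are finitely many $\theta$. Applying the Cauchy--Schwarz inequality to the inner sum in~\eqref{avg}, and then Lemma~\ref{Lpl}, we get
\begin{align*}
\limsup_{|\fm|\to\infty}\frac1{|\fm|^2}\sum_\theta|\Sigma(\theta)|
&\le\pl_T(g)\sum_\theta2^{-r(\theta)/2}w(\theta)\\
&=\pl_T(g)\prod_{v\in P}\Big(q_v-1+\frac{(q_v-2)(q_v+1)}{\sqrt2}\Big).
\end{align*}
With $x=1/q_v$, the factor at $v$ equals $q_v^2$ times
\[ 2^{-1/2}+(1-2^{-1/2})x-(1+\sqrt2)x^2, \]
and the maximum of this quadratic polynomial is less than $0.72$. Since $|\fm|\prod_{v\in P}q_v\le|\fn|$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{T1}}\label{s3.4}
We first show that for $h\in C_c(\Pi_T)$ and $m\ne0$,
\begin{equation}\label{sumn}
\sum_{|\fn|\le X}\ \Big|\sum_{\ff(\pi)=\fn}h(\pi_T)\,\e(\pi)^m\Big|=o(X^3).
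\end{equation}
Let $P_0$ be a finite set of places disjoint from $T$. Sort the ideals $\fn$ according to the set $P$ of those $v\in P_0$ for which $\fp_v$ divides $\fn$ exactly once, and apply Theorem~\ref{T2} to each class. The condition at $v$ has density $q_v^{-1}-q_v^{-2}$, and the conditions at different places are independent. So the upper limit of the left side of~\eqref{sumn} divided by $X^3$ is
\[ \ll_F C_h\prod_{v\in P_0}\Big(1-\frac{q_v^{-1}-q_v^{-2}}4\Big). \]
As $\sum_v q_v^{-1}$ diverges, the product tends to 0 when $P_0$ grows, which proves~\eqref{sumn}.

Now let $\phi$ be either the constant 1, or a function in $C_c(\Pi_T)$ with $|\phi|\le1$. By Weyl's criterion and Theorem~\ref{TBM}, it is enough to prove that
\begin{equation}\label{goal}
\sum_{\pi\in\FF(X)}\phi(\pi_T)\,\e(\pi)^m=o(X^3)\qquad(m\ne0).
\end{equation}
When $\phi=1$ we take $T$ to be the set of archimedean places.

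Fix an integer $L\ge1$. The function $c$ is continuous and proper on $\Pi_\infty$. So for $1\le j\le L$ there is $h_j\in C_c(\Pi_\infty)$ with values in $[0,1]$, equal to 1 where $c\le L/(j+1)$ and to 0 where $c>L/j$. For $|\fn|\le X$ put $j(\fn)=\lceil L|\fn|/X\rceil$. Define
\[ \rho(\pi)=h_{j(\ff(\pi))}(\pi_\infty)\quad\text{if }|\ff(\pi)|\le X, \]
and $\rho(\pi)=0$ otherwise. Then $0\le\rho\le\mathbf 1_{\FF(X)}$. Applying~\eqref{sumn} to the $L$ functions $h_j\phi$ gives $\sum_\pi\rho(\pi)\phi(\pi_T)\e(\pi)^m=o(X^3)$. Hence the sum in~\eqref{goal} is at most
\begin{equation}\label{defect}
\#\FF(X)-\sum_\pi\rho(\pi)+o(X^3)
\end{equation}
in absolute value. By Lemma~\ref{Lnew},
\[ \sum_\pi\rho(\pi)=\int_{\Pi_\infty}\sum_{|\fn|\le X}\nu(\fn)\,h_{j(\fn)}(\sigma)\,d\pl_\infty(\sigma)+o(X^3). \]
If $h_{j(\fn)}(\sigma)<1$, then $c(\sigma)>L/(j(\fn)+1)$, which forces $|\fn|/X>1/c(\sigma)-2/L$. By Theorem~\ref{TBM}, the quantity~\eqref{defect} is therefore at most
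\[ X^3\int_{\Pi_\infty}E_X(\sigma)\,d\pl_\infty(\sigma)+o(X^3),\qquad
E_X(\sigma)=\frac1{X^3}\sum_{\frac1{c(\sigma)}-\frac2L<\frac{|\fn|}X\le\frac1{c(\sigma)}}|\fn|^2. \]
The number of ideals of norm at most $y$ is $O_F(y)$ for all $y>0$, and is asymptotic to a constant times $y$. So $E_X(\sigma)\ll_Fc(\sigma)^{-3}$ for all $X$, and $\lim_XE_X(\sigma)\ll_F1/L$. By dominated convergence, the last integral tends as $X\to\infty$ to a limit which is
\[ \ll_F\int_{\Pi_\infty}\min\big(c(\sigma)^{-3},L^{-1}\big)\,d\pl_\infty(\sigma). \]
This tends to 0 as $L\to\infty$, and~\eqref{goal} follows. \qed

\section{Explicit bounds for holomorphic newforms}\label{sec4}

We now take $F=\Q$, and replace Theorem~\ref{TFL} by the Eichler--Selberg trace formula. This allows the primes at which we twist to grow with the level, and gives bounds uniform in $k$ and $\chi$.

\subsection{Traces of Hecke operators at ramified primes}
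Let $k\ge2$, and let $\chi$ be a nontrivial character modulo $M$ of conductor $c_\chi$, with $\chi(-1)=(-1)^k$. By \cite[Theorem 3]{P}, for every $n\ge1$ we have
\begin{equation}\label{TF}
\begin{split}
\tr(T_n,S_k(M,\chi))=&-\frac12\sum_{t^2\le4n}p_{k-2}(t,n)
\sum_{\substack{u|M\\u^2|4n-t^2}}H\Big(\frac{4n-t^2}{u^2}\Big)\sum_{d|u}\mu(u/d)\,Z(d,t)\\
&-\frac12\sum_{n=ab}\min(a,b)^{k-1}
\sum_{\substack{M=rs\\(r,s)|(M/c_\chi,\,a-b)}}\varphi((r,s))\,\chi(\alpha).
\end{split}
\end{equation}
Here $H$ is the Hurwitz class number and $p_{k-2}(t,n)$ is the coefficient of $x^{k-2}$ in $(1-tx+nx^2)^{-1}$. The class $\alpha$ modulo $M/(r,s)$ is determined by $\alpha\equiv a\pmod r$ and $\alpha\equiv b\pmod s$, and
\[ Z(d,t)=\frac{\psi(M)}{\psi(M/d)}\sum_{\substack{x\in(\Z/M\Z)^\times\\x^2-tx+n\equiv0\ (\mathrm{mod}\ Md)}}\chi(x). \]

\begin{lemma}\label{Ltr}
Let $R\|N$, and let $\chi$ be a character modulo $N$ with $\chi_R$ primitive. If $n>1$ and every prime factor of $n$ divides $R$, then
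\[ \sum_{f\in B_k(N,\chi)}\lambda_f(n)\ll n^2\,\tau(N)^3. \]
\end{lemma}
\begin{proof}
We may assume $\chi(-1)=(-1)^k$. Note that $R|c_\chi$, so $\chi$ is nontrivial. We claim that for $c_\chi|M|N$,
\begin{equation}\label{full}
\tr(T_n,S_k(M,\chi))\ll n^{(k-1)/2}\,n^2\,\tau(M).
\end{equation}
Let $q$ be a prime dividing $n$; it divides $c_\chi$ and $M$. If $t^2=4n$, then $x^2-tx+n=(x-t/2)^2$ with $q|t/2$. No unit is a root of this polynomial modulo $M$, so these terms of~\eqref{TF} vanish.

Let $\delta=4n-t^2>0$. The polynomial $x^2-tx+n$ has at most $2^{\omega(M)}\sqrt\delta$ roots modulo $M$. To see this, let $x_0$ be a root modulo a prime power $p^i$, and let $p^j$ be the exact power of $p$ dividing $\delta$. Any root $x$ satisfies
\[ (x-x_0)(x+x_0-t)\equiv0\pmod{p^i},\qquad\text{and also}\qquad(2x_0-t)^2\equiv-\delta\pmod{p^i}. \]
If $j<i$, the difference of the two factors has valuation $j/2$, so one of them is divisible by $p^{i-j/2}$. If $j\ge i$, one of them is divisible by $p^{\lceil i/2\rceil}$. In both cases there are at most $2p^{j/2}$ roots modulo $p^i$.

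It follows that $|Z(d,t)|\le\psi(d)\tau(M)\sqrt\delta$. If $\gamma,\overline\gamma$ are the complex roots of $x^2-tx+n$, then
\[ |p_{k-2}(t,n)|=\Big|\frac{\gamma^{k-1}-\overline\gamma^{\,k-1}}{\gamma-\overline\gamma}\Big|\le\frac{2n^{(k-1)/2}}{\sqrt\delta}. \]
The bound $H(y)\ll\sqrt y\log2y$ gives $\sum_{u^2|\delta}H(\delta/u^2)\sum_{d|u}\psi(d)\ll\delta\ll n$. As there are $O(\sqrt n)$ values of $t$, the first line of~\eqref{TF} is $\ll n^{(k-1)/2}n^{3/2}\tau(M)$.

In the second line, if $a=b$ then $q|a$. Since $q$ divides $r$ or $s$, we get $q|\alpha$ and $\chi(\alpha)=0$. If $a\ne b$ then $(r,s)\le|a-b|<n$. So the second line is $\ll n^{(k-1)/2}\,n\,\tau(n)\tau(M)$, and~\eqref{full} is proved.

For $c_\chi|M|N$, the space $S_k(M,\chi)$ has as basis the forms $f(dz)$ with $f\in B_k(M',\chi)$, $c_\chi|M'|M$ and $d|M/M'$. Every such $M'$ is divisible by $R$, and every such $d$ is prime to $R$. Thus $T_n$ is the operator $U_n$ at all these levels, and it commutes with $f(z)\mapsto f(dz)$. So each $f\in B_k(M',\chi)$ contributes its eigenvalue $\tau(M/M')$ times to the trace at level $M$. Inverting this relation gives
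\[ n^{(k-1)/2}\sum_{f\in B_k(N,\chi)}\lambda_f(n)=\sum_{c_\chi|M|N}\beta(N/M)\,\tr(T_n,S_k(M,\chi)). \]
Since $|\beta|\le\tau$, the lemma follows from~\eqref{full}.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Let $f\in B_k(N,\chi)$, and let $\pi\in\FF$ be the representation with $L$-series $\sum\lambda_f(n)n^{-s}$. Its central character $\widetilde\chi$ is the idele class character attached to $\chi$.

Let $q^a\|R$ be a prime power. Then $\pi_q$ and its central character have the same conductor $q^a$, so $\pi_q$ is of the form~\eqref{ps}, with $\xi_{1,q}(q)=\lambda_f(q)$ and $\xi_{1,q}\xi_{2,q}=\widetilde\chi_q$. In particular $|\lambda_f(q)|=1$, and $\lambda_f$ is completely multiplicative on the integers composed of primes dividing $R$. With $\varpi_q=q$ we have $z_q(\pi)=\lambda_f(q)^2/\widetilde\chi_q(q)$.

For $Q\|R$, let $\eta$ be the idele class character attached to $\overline\chi_Q$. It satisfies the hypotheses of Lemma~\ref{Ltw} for the set of primes dividing $Q$. The discrete series $\pi_\infty$ is isomorphic to its twist by the sign character. So $\pi\otimes\eta$ corresponds to a newform $f_Q$ of weight $k$, level $N$ and character $\chi\overline\chi_Q^{\,2}=\chi^{(Q)}$. The map $f\mapsto f_Q$ is a bijection $B_k(N,\chi)\to B_k(N,\chi^{(Q)})$, with inverse the twist by $\eta^{-1}$.

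Let $\doteq$ denote equality up to a factor of absolute value 1 which is independent of $f\in B_k(N,\chi)$. Lemma~\ref{Ltw} gives
\begin{equation}\label{tw1}
\e(f_Q)\doteq\e(f)\,\lambda_f(Q)^2.
\end{equation}
The unramified character occurring in $\pi_q\otimes\eta_q$ is $\xi_{2,q}\eta_q$ if $q|Q$, and $\xi_{1,q}\eta_q$ if $q|R/Q$. Hence
\begin{equation}\label{tw2}
\lambda_{f_Q}(q)\doteq\overline{\lambda_f(q)}\quad(q|Q),\qquad\lambda_{f_Q}(q)\doteq\lambda_f(q)\quad(q|R/Q).
\end{equation}

In $\ell^2(B_k(N,\chi))$ consider the vectors $u(f)=\overline{\e(f)}^{\,m}$ and $\Phi_Q(f)=\lambda_f(Q)^{2m}$. They all have squared norm $D$, and $|W_m(\chi^{(Q)})|=|\langle\Phi_Q,u\rangle|$ by~\eqref{tw1}. For $Q\ne Q'$ put $Q_1=Q/(Q,Q')$, $Q_2=Q'/(Q,Q')$ and $n=(Q_1Q_2)^{2m}$, so that $1<n\le R^{2m}$. By~\eqref{tw2},
\[ \Phi_Q(f)\overline{\Phi_{Q'}(f)}=\lambda_f(Q_1)^{2m}\,\overline{\lambda_f(Q_2)}^{\,2m}\doteq\lambda_{f_{Q_2}}(n). \]
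Summing over $f$ and applying Lemma~\ref{Ltr} to $\chi^{(Q_2)}$, we get $\langle\Phi_Q,\Phi_{Q'}\rangle\ll R^{4m}\tau(N)^3$. There are at most $R$ choices for $Q'$, so the theorem follows from Lemma~\ref{Lbe}. \qed

\subsection{Proof of Theorem~\ref{T4}}
The valence formula gives $\dim S_k(N,\chi)\ll k\psi(N)$. If $R^{6m}\le N$, then $R^{5m}\tau(N)^3\ll N$. So Theorem~\ref{T3} and the Cauchy--Schwarz inequality give, for such $R$,
\begin{equation}\label{CS}
2^{-\omega(R)}\sum_{Q\|R}|W_m(\chi^{(Q)})|\ll2^{-\omega(R)/2}\,k\,\psi(N).
\end{equation}

\begin{lemma}\label{Lmom}
If $m\ge1$, $R_0\|N$ and $R_0^{6m}\le N$, then
\[ \sum_{\chi\bmod N}|W_m(\chi)|\ll kN^2\Big(\frac57\Big)^{\omega(R_0)}. \]
\end{lemma}
\begin{proof}
Let $R(\chi)$ be the product of the prime powers $q^a\|R_0$ for which $\chi_{q^a}$ is primitive. For fixed $Q\|R$, the map $\chi\mapsto\chi^{(Q)}$ permutes the characters with $R(\chi)=R$. Summing~\eqref{CS} with $R=R(\chi)$ over all $\chi$ therefore gives
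\[ \sum_\chi|W_m(\chi)|\ll k\,\psi(N)\sum_\chi2^{-\omega(R(\chi))/2}. \]
The proportion of imprimitive characters modulo $q^a$ is at most $1/(q-1)$. So the last sum is at most
\[ \varphi(N)\prod_{q|R_0}\Big(2^{-1/2}+\frac{1-2^{-1/2}}{q-1}\Big). \]
Every factor is at most 1, and those with $q\ge43$ are less than $5/7$. It remains to note that $\varphi(N)\psi(N)\le N^2$.
\end{proof}

The standard dimension formulas give $\dim S_k(\G_1(M))=\frac{k-1}{24}J(M)+O(M\tau(M))$ for $M\ge3$, and the same with error $O(k)$ for $M\le2$. Convolving with $\beta$, we obtain
\begin{equation}\label{dim}
\#B_k(N)=\frac{k-1}{24}\,\nu(N)+O\big((N+k)\,\tau(N)^3\big).
\end{equation}
Thus $\#B_k(N)\asymp kN^2$ for all $k\ge2$, once $N$ exceeds an absolute constant. For such $N$, apply the Erd\H{o}s--Tur\'an inequality to each set $B_k(N,\chi)$ and sum over $\chi$. By Lemma~\ref{Lmom}, for any integer $m_0\ge2$ and any $R_0\|N$ with $R_0^{6m_0}\le N$ we get
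\begin{equation}\label{ET}
\Delta_k(N)\ll\frac1{m_0}+\frac1{kN^2}\sum_{m\le m_0}\frac1m\sum_\chi|W_m(\chi)|
\ll\frac1{m_0}+\Big(\frac57\Big)^{\omega(R_0)}\log m_0.
\end{equation}

(a) We may assume that $\omega=\omega(N)$ is large. Take $m_0=\lfloor\omega/(24\log\omega)\rfloor$, and let $R_0$ be the product of the $\lfloor\omega/(6m_0)\rfloor$ smallest prime powers exactly dividing $N$. Then $R_0^{6m_0}\le N$ and $\omega(R_0)\ge4\log\omega-1$. Since $4\log(7/5)>1$, the claim follows from~\eqref{ET}.

(b) We may assume that $\ell=\log X$ is large. Take $m_0=\lfloor\ell^{1/5}\rfloor$ and $y=\exp(\ell^{3/4})$. Let $R_0(N)$ be the largest divisor of $N$ composed of primes $p\le y$.

We first discard the $N$ for which $R_0(N)$ is too large. With $s=1/\log y$, write $R_0(N)^s=\sum_{d|N}g(d)$. The function $g$ is multiplicative and nonnegative, with $g(p^a)=p^{(a-1)s}(p^s-1)$ for $p\le y$ and $g(p^a)=0$ for $p>y$. Hence
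\[ \sum_{N\le X}R_0(N)^s\le X\prod_{p\le y}\Big(1+\frac{p^s-1}{p-p^s}\Big)
\le X\exp\Big(O\Big(s\sum_{p\le y}\frac{\log p}p\Big)\Big)\ll X. \]
If $N>\sqrt X$ and $R_0(N)^{6m_0}>N$, then $R_0(N)^s>\exp(\ell^{1/20}/12)$. So~\eqref{ET} applies with $R_0=R_0(N)$, simultaneously for all $k$, to all but $O(X\exp(-\ell^{1/20}/12))$ of the integers $N\le X$. For the exceptions we use $\Delta_k(N)\le1$.

A multiplicative function $b$ with values in $[0,1]$ satisfies $\sum_{N\le X}b(N)\ll X\exp\big(\sum_{p\le X}(b(p)-1)/p\big)$, by \cite[Theorem 01]{HT} and Mertens' formula. Therefore
\[ \sum_{N\le X}\Big(\frac57\Big)^{\omega(R_0(N))}\ll X(\log y)^{-2/7}=X\ell^{-3/14}. \]
As $3/14>1/5$, summing~\eqref{ET} over $N$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{C2}}\label{s4.4}
Since $\chi$ is primitive, $B_k(N,\chi)$ is a basis of $S_k(N,\chi)$, and~\eqref{ps} holds at every prime $q|N$. If $q^a\|N$, then $\e_q(\pi_q)=\lambda_f(q)^{-a}\e_q(\widetilde\chi_q)$ by~\eqref{eps}. Hence $\e(f)\doteq\overline{\lambda_f(N)}$, and
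\[ |\tr(T_{N^m},S_k(N,\chi))|=N^{m(k-1)/2}\,|W_m(\chi)|. \]
Let $R$ be the product of the $\lfloor\omega(N)/(6m)\rfloor$ smallest prime powers exactly dividing $N$, so that $R^{6m}\le N$. Since $\chi$ is real, $\chi^{(Q)}=\chi$ for all $Q\|R$, and~\eqref{CS} becomes $W_m(\chi)\ll2^{-\omega(R)/2}k\psi(N)$. This is the stated bound.

Finally, for primitive $\chi$ we have $\dim S_k(N,\chi)=\frac{k-1}{12}\psi(N)+O(\tau(N))$, by~\eqref{TF} with $n=1$ and $H(0)=-1/12$. So for each fixed $m$ we have $W_m(\chi)=o(\#B_k(N,\chi))$ as $\omega(N)\to\infty$, and Weyl's criterion applies. \qed

\begin{thebibliography}{99}

\bibitem{AL} A.O.L. Atkin, W.-C.W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}. Invent. Math. 48 (1978), 221--243.

\bibitem{B+} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel, D. Mili\'cevi\'c, W. Sawin, \emph{The second moment theory of families of $L$-functions}. Mem. Amer. Math. Soc. 282 (2023); arXiv:1804.01450.

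\bibitem{Bo} E. Bombieri, \emph{A note on the large sieve}. Acta Arith. 18 (1971), 401--404.

\bibitem{BM} F. Brumley, D. Mili\'cevi\'c, \emph{Counting cusp forms by analytic conductor}. Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:1805.00633.

\bibitem{C} W. Casselman, \emph{On some results of Atkin and Lehner}. Math. Ann. 201 (1973), 301--314.

\bibitem{CFKRS} J.B. Conrey, D.W. Farmer, J.P. Keating, M.O. Rubinstein, N.C. Snaith, \emph{Integral moments of $L$-functions}. Proc. London Math. Soc. 91 (2005), 33--104.

\bibitem{DG} R. Dalal, M. Gerbelli-Gauthier, \emph{Root number equidistribution for self-dual automorphic representations on $GL_N$}. arXiv:2410.01976.

\bibitem{FL} T. Finis, E. Lapid, \emph{An approximation principle for congruence subgroups II: application to the limit multiplicity problem}. Math. Z. 289 (2018), 1357--1380.

\bibitem{HT} R.R. Hall, G. Tenenbaum, \emph{Divisors}. Cambridge Tracts in Math. 90, Cambridge Univ. Press, 1988.

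\bibitem{H} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}. Mathematika 11 (1964), 39--49.

\bibitem{ILS} H. Iwaniec, W. Luo, P. Sarnak, \emph{Low lying zeros of families of $L$-functions}. Publ. Math. IH\'ES 91 (2000), 55--131.

\bibitem{K} N.M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}. Ann. of Math. Studies 116, Princeton Univ. Press, 1988.

\bibitem{M1} K. Martin, \emph{Refined dimensions of cusp forms, and equidistribution and bias of signs}. J. Number Theory 188 (2018), 1--17.

\bibitem{M2} K. Martin, \emph{Root number bias for newforms}. Proc. Amer. Math. Soc. 151 (2023); arXiv:2207.08121.

\bibitem{P} A.A. Popa, \emph{On the trace formula for Hecke operators on congruence subgroups, II}. Res. Math. Sci. 5 (2018), Paper No. 3.

\bibitem{SST} P. Sarnak, S.W. Shin, N. Templier, \emph{Families of $L$-functions and their symmetry}. In: Families of automorphic forms and the trace formula, Springer, 2016; arXiv:1401.5507.

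\bibitem{Ta} Y. Takanashi, \emph{A note on the Sauvageot density principle}. arXiv:2503.17958.

\bibitem{T} J. Tate, \emph{Number theoretic background}. Proc. Sympos. Pure Math. 33, Part 2, Amer. Math. Soc., 1979, 3--26.

\end{thebibliography}

\end{document}
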